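\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\Bc{{\mathcal B}}
\def\Hc{{\mathcal H}}
\def\Pc{{\mathcal P}}
\def\Vc{{\mathcal V}}
\def\eps{\varepsilon}
\def\ebf{\mathbf{e}}
\def\Pr{\textup{P}}
\def\Fb{\bar F}
\def\Th{\hat T}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\med}{med}

\newtheorem{thm}{Theorem}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem*{keywords}{Keywords}

\begin{document}

\title{A Baum--Katz law for first-passage percolation on cones, up to the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ahlberg proved a Hsu--Robbins--Erd\H{o}s strong law for first-passage percolation on cones in $\Z^d$. It concerns deviations of linear order at interior sites. We obtain necessary and sufficient conditions for the corresponding law for deviations of order $|z|^\alpha$, and on the whole cone. The range covered is $\alpha>1/2$ for the lattice, half-spaces and planar cones, $\alpha>3/5$ for the remaining cones, and $\alpha>0$ when the time constant vanishes. In particular, we find for every cone the exact moment condition for the shape theorem to hold up to the boundary, with or without a rate. We also determine the asymptotics of the upper tail for regularly varying weights, and answer two questions of Ahlberg in the negative.

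\begin{keywords}
First-passage percolation, shape theorem, rate of convergence, heavy tails.
\end{keywords}
\end{abstract}

\section{Introduction}

First-passage percolation, introduced by Hammersley and Welsh~\cite{HW}, is the study of the random metric obtained by giving the edges of a graph i.i.d.\ non-negative lengths $\tau_e$. For a path $\Gamma$ write $T(\Gamma)=\sum_{e\in\Gamma}\tau_e$. If $\Hc$ is a subgraph of $\Z^d$, $d\ge2$, the \emph{travel time} $T_\Hc(y,z)$ is the infimum of $T(\Gamma)$ over paths from $y$ to $z$ in $\Hc$. We omit the subscript for the full lattice. There $T(0,nz)/n$ converges in probability to the \emph{time constant} $\mu(z)$. Let $Y_k$ be the minimum of $k$ independent weights, and $Y=Y_{2d}$. The Shape Theorem of Cox and Durrett~\cite{CD} and Kesten~\cite{K86} says that $T(0,z)-\mu(z)=o(|z|)$ almost surely if and only if $\E[Y^d]<\infty$.

This theorem has been refined along two lines. One seeks a rate of convergence. Kesten~\cite{K93}, Alexander~\cite{Al} and Tessera~\cite{Te} obtained rates under exponential moments, and Zhang~\cite{Zh} under polynomial ones in coordinate directions. Damron and Kubota~\cite{DK} proved an almost sure error bound of order $|z|^{1/2}\log^4|z|$ if $\mu\not\equiv0$ and $\E[\tau_e^\beta]<\infty$ for some $\beta>1+1/d$. The other line seeks exact conditions for stronger modes of convergence. Ahlberg characterized the summability of the probabilities of linear order deviations, on the lattice~\cite{A15,A17} and in the interior of cones~\cite{A11}. Here we obtain exact conditions for polynomial rates, and we include the boundary of the cone.

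\subsection{A Baum--Katz law for cones}

Fix a unit vector $u\in\R^d$ and constants $c>0$ and $b\ge4\sqrt d$. With $B(x,r)$ the closed Euclidean ball, set
$$
\Bc:=\bigcup_{a\ge0}B(au,ca),\qquad K:=\bigcup_{a\ge0}B(au,ca+b).
$$
Let $\Hc$ be the subgraph of $\Z^d$ induced by $\Vc:=K\cap\Z^d$, and call $\Vc^\circ:=\Bc\cap\Z^d$ its \emph{interior}. For $b=4\sqrt d$ these are the graphs of~\cite{A11}. We get a circular cone for $c<1$, a half-space for $c=1$, and the lattice for $c>1$. Define
$$
\theta:=\begin{cases}
0&\text{if }\mu\equiv0,\\
1/2&\text{if }\mu\not\equiv0,\text{ and }d=2\text{ or }c\ge1,\\
3/5&\text{otherwise.}
\end{cases}
$$
Our first result is an analogue of the theorem of Baum and Katz~\cite{BaKa} for sums of independent variables.

\begin{thm}\label{thm:interior}
For every $\alpha>\theta$, $p>0$ and $\eps>0$,
$$
\E[Y^p]<\infty\quad\Leftrightarrow\quad\sum_{z\in\Vc^\circ}|z|^{\alpha p-d}\,\Pr\big(|T_\Hc(0,z)-\mu(z)|>\eps|z|^\alpha\big)<\infty.
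$$
\end{thm}

The case $\alpha=1$ is the main theorem of~\cite{A11} and, for the lattice, of~\cite{A15}. The range $\alpha<1$ appears to be new even for the lattice.

\subsection{Exact conditions at the boundary}

For the sum over all of $\Vc$, with $\alpha=1$, a sufficient condition is given in~\cite{A11}, together with an exact one for the coordinate half-space. The general answer depends only on the degrees of the sites in $\Hc$.

\begin{thm}\label{thm:whole}
For every $\alpha>\theta$ and $p>0$ the following are equivalent.
\begin{enumerate}[\quad(i)]
\item $\sum_{z\in\Vc}|z|^{\alpha p-d}\,\Pr\big(|T_\Hc(0,z)-\mu(z)|>\eps|z|^\alpha\big)<\infty$ for all $\eps>0$.
\item $\sum_{z\in\Vc}|z|^{\alpha p-d}\,\Pr(\tau_e>\eps|z|^\alpha)^{\deg z}<\infty$ for all $\eps>0$.
\end{enumerate}
If $\alpha p=d$, they are also equivalent to
\begin{equation}\label{eq:as}
\lim_{z\in\Vc:\,|z|\to\infty}\frac{T_\Hc(0,z)-\mu(z)}{|z|^\alpha}=0\quad\text{almost surely}.
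\end{equation}
\end{thm}

To express (ii) through moments, let $\kappa:=2d-\#\{i:u_i\ne0\}$ if $c=1$. If $c<1$, let $\kappa:=d$, except that $\kappa:=3$ when $d=2$ and $\Bc$ is a coordinate quadrant. A \emph{leaf} is a site of degree one. A cone tangent to a lattice hyperplane can have infinitely many leaves; see~\cite[Section~6.2]{A11}. Moment conditions with non-positive exponent are to be read as void.

\begin{thm}\label{thm:moments}
Let $c\le1$, $\alpha>\theta$ and $p>0$. Assume that $d=2$, or $c=1$, or $\alpha p<d+1$, or $\Hc$ has infinitely many leaves. Then the conditions of Theorem~\ref{thm:whole} hold if and only if
$$
\E[Y^p]<\infty,\qquad \E\big[Y_\kappa^{\,p-1/\alpha}\big]<\infty,
$$
and, in case there are infinitely many leaves, $\E\big[\tau_e^{\,p-(d-1)/\alpha}\big]<\infty$.
\end{thm}

The bound $d+1$ cannot be raised (see Section~\ref{sec:boundary}). Since the case $\alpha p=d$ is always covered, we get the exact condition for the shape theorem on every cone. For example:

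\begin{cor}\label{cor:shape}
Let $\alpha>\theta$. On the lattice, \eqref{eq:as} holds if and only if $\E[Y^{d/\alpha}]<\infty$. For $d\ge3$ and $c<1$ it holds if and only if
$$
\begin{cases}
\E\big[Y_d^{(d-1)/\alpha}\big]<\infty,&\text{when $\Hc$ has finitely many leaves},\\
\E\big[\tau_e^{1/\alpha}\big]<\infty,&\text{otherwise}.
\end{cases}
$$
\end{cor}

Thus, on the lattice, the error is almost surely $o(|z|^\alpha)$ for all $\alpha>1/2$ precisely when $\E[\tau_e^\beta]<\infty$ for all $\beta<1$. This should be compared with the condition $\beta>1+1/d$ of~\cite{DK}, whose logarithmic correction we do not recover.

\subsection{The role of the endpoints}

The results above follow from one estimate. It sharpens the principle, going back to~\cite{CD} and central in~\cite{A15}, that heavy edges matter only near the endpoints. For an integer $D\ge1$ and $z\in\Vc$ let
$$
X_z:=\min\big\{T(\Gamma):\Gamma\text{ is a self-avoiding path in $\Hc$ from $z$ with $D$ edges}\big\}.
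$$
We write $\med_\Hc(z)$ for a median of $T_\Hc(0,z)$.

\begin{thm}\label{thm:main}
Assume that
\begin{equation}\label{eq:moment}
\E[\tau_e^\beta]<\infty\quad\text{for some }\beta>0.
\end{equation}
Let $\alpha>\theta$ and $q\ge1$. For every large enough $D$ there is $C$ such that, for all $z\in\Vc$ and $n$ with $2D\le|z|\le n$,
$$
\Pr\big(|T_\Hc(0,z)-\mu(z)-X_0-X_z|>n^\alpha\big)\le Cn^{-q}.
$$
When $\theta=3/5$, the same holds for all $\alpha>1/2$ with $\med_\Hc(z)$ in place of $\mu(z)$.
\end{thm}

One would like to have $\theta\le1/2$ for all cones, and we do not prove this. In the remaining case, where $\theta=3/5$ and $1/2<\alpha\le3/5$, our proofs give the criteria for summability in Theorems~\ref{thm:interior}--\ref{thm:moments} with $\med_\Hc(z)$ in place of $\mu(z)$. What is missing is a better bound on $\med_\Hc(z)-\mu(z)$ near the curved boundary. Going below $1/2$ is open on the lattice even for bounded weights, although it was recently achieved for rotationally invariant models~\cite{BSS,AB}.

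Theorem~\ref{thm:main} also gives exact tail asymptotics. Write $\Fb(x):=\Pr(\tau_e>x)$. Let $\lambda(z)$ be the least size of a set of edges that separates $z$ from infinity in $\Hc$, and $N(z)$ the number of separating sets of that size.

\begin{cor}\label{cor:tail}
Let $\Fb$ be regularly varying with negative index, and let $\alpha>\theta$. As $|z|\to\infty$ in $\Vc$, uniformly in $x\ge|z|^\alpha$,
$$
\Pr\big(T_\Hc(0,z)-\mu(z)>x\big)\sim N(0)\Fb(x)^{\lambda(0)}+N(z)\Fb(x)^{\lambda(z)}.
$$
On the lattice the right-hand side equals $2\,\Pr(Y>x)$.
\end{cor}

Under~\eqref{eq:moment}, Ahlberg~\cite[Theorem~4]{A15} showed for $\psi(x)=x^{-q}$ and $\eps>0$ that there is $A$ with
\begin{equation}\label{eq:ahlberg}
\Pr\big(T(0,z)-\mu(z)>\eps x\big)\le A\,\Pr(Y>x/A)+A\psi(x)\quad\text{for all }z\in\Z^d,\ x\ge\|z\|.
\end{equation}
He asked whether $\psi$ may be taken to decay exponentially, and whether~\eqref{eq:moment} may be dropped. Simple examples show that neither is possible.

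\begin{prop}\label{prop:counter}
Let $\eps=1$. For every $r>0$ there is a distribution with $\E[\tau_e^r]<\infty$ for which~\eqref{eq:ahlberg} fails for every $A$ and every $\psi$ that decays faster than all powers. There is also a distribution for which it fails for every $A$ and every $\psi(x)=x^{-q}$, $q>0$.
\end{prop}

\subsection{Notation}

We write $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_\infty$ for the Euclidean, $\ell^1$- and supremum norms, $\ebf_i$ for the coordinate vectors, and $[x]$ for the point obtained by rounding each coordinate of $x$ to the nearest integer. Sums over sites omit the origin. The constant $C$ may change from line to line. It may depend on the cone, the distribution and other fixed parameters, but not on sites or scales. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(n^{-q})$ for every $q$, uniformly in the sites, directions and scales involved. Polynomially many such events hold simultaneously w.o.p.

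\subsection{Outline of the paper}

Section~\ref{sec:prelim} reduces the problem to weights truncated at a small power of $n$. In Section~\ref{sec:estimate} we build fast paths inside the cone and prove Theorem~\ref{thm:main}. Theorem~\ref{thm:interior} is deduced in Section~\ref{sec:interior}, the results on the boundary in Section~\ref{sec:boundary}, and the statements on tails in Section~\ref{sec:tails}. A lattice point count is left to the appendix.

\section{Preliminary observations}\label{sec:prelim}

The following facts require no moment assumption; see~\cite{K86}, or~\cite[Sections~1 and~2]{A15}. If $\Pr(\tau_e=0)$ is smaller than the bond percolation threshold $p_c$, then $\mu$ is a norm on $\R^d$, and otherwise $\mu\equiv0$. Moreover,
\begin{equation}\label{eq:weak}
\big(T(0,z)-\mu(z)\big)/|z|\to0\quad\text{in probability, as }|z|\to\infty.
\end{equation}

\subsection{Geometry of the cone}

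The set $\Bc$ is a convex cone, $K=\Bc+B(0,b)$, and
\begin{equation}\label{eq:ball}
B(w+au,ca)\subset\Bc\quad\text{for }w\in\Bc,\ a\ge0.
\end{equation}
For $c\le1$ put
$$
f(x):=x\cdot u-\sqrt{1-c^2}\,|x|,\qquad o:=-(b/c)u.
$$
Then $\Bc=\{f\ge0\}$ if $c<1$, and $\Bc=\{f>0\}\cup\{0\}$ if $c=1$. Since $K=o+\bigcup_{a\ge b/c}B(au,ca)$, the sets $K$ and $o+\Bc$ agree outside a bounded set.

Every lattice point of a ball $B(w,r)$ can be moved to $[w]$ by unit steps without increasing its distance to $w$. Also, rounding the points of a segment from $w$ to $w'$, and making simultaneous jumps one at a time, gives a path from $[w]$ to $[w']$ with $\|[w]-[w']\|$ edges. This path stays within distance $\sqrt d/2$ of the segment, and we say that it \emph{follows} the segment. Consequently,
\begin{equation}\label{eq:dist}
\text{any $y,z\in\Vc$ are joined in $\Hc$ by a path with at most $C(1+|y-z|)$ edges.}
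\end{equation}

Given a set $S$ of edges and $R>0$, call a site $v$ \emph{free} if no edge of $S$ has an endpoint in $B(v,R)$.

\begin{lma}\label{lma:bypass}
For every $k$ there is $R=R(k)$, and for every $D$ there is then $L=L(k,D)$, with the following property. If $|S|\le k$, any two free sites $v,w\in\Vc$ with $|v-w|\le2D$ are joined in $\Hc$ by a path that avoids $S$ and has at most $L$ edges.
\end{lma}

\begin{proof}
Let $r=2(k+1)\sqrt d$. By~\eqref{eq:ball} there are points $v',w'$, within distance $b+r/c$ of $v,w$ respectively, such that $B(v',r)$ and $B(w',r)$ lie in $\Bc$. By~\eqref{eq:dist} we can choose $R=R(k)$ so that $v$ is joined to every site of $B(v',r)$ by a path in $\Hc$ with at most $R$ edges, and likewise for $w$. These paths avoid $S$.

Take a unit vector $e$ orthogonal to $w'-v'$. For $j=0,\ldots,k$, follow the segment from $v'+2j\sqrt d\,e$ to $w'+2j\sqrt d\,e$. The resulting $k+1$ paths are disjoint, join the two balls, and lie in $\Bc$ by convexity. Their lengths are bounded in terms of $k$ and $D$, and one of them avoids $S$.
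\end{proof}

\subsection{Comparison with bounded weights}

Until the end of Section~\ref{sec:estimate} we assume~\eqref{eq:moment}. Fix $\eta\in(0,1/10)$, let $n$ be large, and set
$$
M:=n^\eta,\qquad\hat\tau_e:=\min(\tau_e,M).
$$
Travel times for the weights $\hat\tau_e$ are denoted by $\Th$. If $|z|\ge2D$, the first $D$ and last $D$ edges of a self-avoiding path from $0$ to $z$ are distinct. Hence
\begin{equation}\label{eq:lower}
T_\Hc(0,z)\ge\Th_\Hc(0,z)+X_0+X_z-2DM.
\end{equation}
The next result is a converse.

\begin{prop}\label{prop:truncate}
Let $q\ge1$ and let $D$ be large enough. Outside an event of probability $O(n^{-q})$, every self-avoiding path $\Gamma$ in $\Hc\cap B(0,n^3)$ from $0$ to a site $z$ with $|z|\ge2D$ satisfies
$$
T_\Hc(0,z)\le\Th(\Gamma)+X_0+X_z+2M.
$$
\end{prop}

\begin{proof}
Choose $k$ with $\eta\beta(k+1)\ge3d+q$. Let $R=R(k)$, $D>2k(2R+1)^d$ and $L=L(k,D)$. Call an edge \emph{heavy} if $\tau_e>M/L$. By Markov's inequality, outside an event of probability $Cn^{3d}M^{-\beta(k+1)}\le Cn^{-q}$, each ball of radius $L+R+2D$ around a site of $B(0,n^3)$ contains endpoints of at most $k$ heavy edges. Assume this, and define free sites with respect to the heavy edges.

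By the choice of $D$, every self-avoiding path with $D$ edges that starts in $B(0,n^3)$ contains a free site. By Lemma~\ref{lma:bypass}, applied to the heavy edges near $v$, we have $T_\Hc(v,w)\le M$ whenever $v\in B(0,n^3)$ and $w$ are free sites of $\Vc$ at distance at most $2D$.

Let $v_1,\ldots,v_m$ be the free sites of $\Gamma$ in order, and $\Gamma_i$ the part of $\Gamma$ between $v_i$ and $v_{i+1}$. Then $|v_{i+1}-v_i|\le2D$, so
$$
T_\Hc(v_i,v_{i+1})\le\min\{M,T(\Gamma_i)\}\le\Th(\Gamma_i).
$$
A path attaining $X_0$ contains a free site, which is within distance $2D$ of $v_1$. Thus $T_\Hc(0,v_1)\le X_0+M$, and similarly $T_\Hc(v_m,z)\le X_z+M$. Adding these bounds gives the result.
\end{proof}

\section{A moderate deviations estimate for cones}\label{sec:estimate}

\subsection{Concentration around the time constant}

In this subsection $\mu\not\equiv0$. We use two known inequalities.

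Kesten~\cite[Proposition~5.8]{K86} showed that if $\Pr(\tau_e=0)<p_c$, then the probability that some self-avoiding path from $0$ with at least $j$ edges has weight less than $j/C$ is at most $Ce^{-j/C}$. We apply this to the weights $\min(\tau_e,1)$. For each $C$ there is then $C'$ such that, for $m\ge1$, w.o.p.\ every self-avoiding path $\Gamma$ from $0$ with $\Th(\Gamma)\le CMm$ has at most $C'Mm$ edges.

By Talagrand's inequality~\cite[Section~4.1]{Ta}, a concave $\ell$-Lipschitz function of independent variables with values in $[0,M]$ deviates from its median by more than $s$ with probability at most $4\exp(-s^2/(16\ell^2M^2))$. Let $\Pc$ be a finite non-empty deterministic family of self-avoiding paths with at most $CMm$ edges each. Then $\Th(\Pc):=\min_{\Gamma\in\Pc}\Th(\Gamma)$ is such a function, with $\ell^2=CMm$. So
\begin{equation}\label{eq:talagrand}
\Th(\Pc)\text{ is w.o.p.\ within $M^2\sqrt m$ of its median.}
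\end{equation}

\begin{lma}\label{lma:conc}
Let $z\in\Vc$ and $|z|\le n^2$. W.o.p., $\Th_\Hc(0,z)$ is attained by a self-avoiding path with at most $CM(1+|z|)$ edges, and
$$
|\Th_\Hc(0,z)-\med_\Hc(z)|\le CM^2(1+|z|)^{1/2}.
$$
\end{lma}

\begin{proof}
Let $m=1+|z|$. By~\eqref{eq:dist} we have $\Th_\Hc(0,z)\le CMm$, and Kesten's bound gives the first claim. By~\eqref{eq:talagrand}, $\Th_\Hc(0,z)$ is then w.o.p.\ within $M^2\sqrt m$ of a deterministic number $t$.

Apply Proposition~\ref{prop:truncate} with $q=1$, and note that $\Pr(X_z>M)\le D\Fb(M/D)$. It follows that $0\le T_\Hc(0,z)-\Th_\Hc(0,z)\le4M$ with probability tending to one, uniformly in $z$. (This is trivial for the finitely many $z$ with $|z|<2D$.) So $T_\Hc(0,z)$ is within $5M^2\sqrt m$ of $t$ with probability greater than $1/2$, and therefore $|\med_\Hc(z)-t|\le5M^2\sqrt m$.
\end{proof}

The lemma applies in particular to the lattice, where we write $\med(z)$. We compare this median with $\mu$ by the convex hull method of Alexander~\cite{Al}, in the form given to it by Tessera~\cite{Te}. We include the argument because travel times need not be integrable here.

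\begin{lma}\label{lma:median}
For every $\gamma\in(1/2,1)$ we have $|\med(x)-\mu(x)|\le C(1+|x|)^\gamma$ for all $x\in\Z^d$.
\end{lma}

\begin{proof}
We use Lemma~\ref{lma:conc} with $\eta=(\gamma-1/2)/5$. Taking $n$ of order $1+|x|+|y|$, the triangle inequality for $\Th$ gives
\begin{equation}\label{eq:subadd}
\med(x+y)\le\med(x)+\med(y)+C(1+|x|+|y|)^\gamma.
\end{equation}
Since $2^{-j}\med(2^jx)\to\mu(x)$, iteration yields
\begin{equation}\label{eq:medlower}
\mu(x)\le\med(x)+C(1+|x|)^\gamma.
\end{equation}

Next take $n=|x|$ large. With positive probability there is a $\Th$-geodesic from $0$ to $x$ inside $B(0,CMn)$, and the bound of Lemma~\ref{lma:conc} holds for all pairs of sites in this ball. Some site $y$ divides the geodesic into two parts of weight at most $\Th(0,x)/2+M$. Hence for every $x$ there is $y$ with
\begin{equation}\label{eq:midpoint}
\max\{\med(y),\med(x-y)\}\le\med(x)/2+C(1+|x|)^\gamma.
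\end{equation}

Let $A_r:=\{w\in\Z^d:\med(w)\le r\}$. For a linear functional $\ell$ whose maximum on $\{\mu\le1\}$ is $1$, let $\phi(r):=\max_{A_r}\ell$. By~\eqref{eq:weak}, $A_r\subset B(0,Cr)$ for large $r$, and $\phi(r)/r\to1$. By~\eqref{eq:midpoint}, $\phi(2r-Cr^\gamma)\le2\phi(r)$. Put $r_0=r$ and $r_{j+1}=2r_j-Cr_j^\gamma$. For large $r$ we have $r_j\to\infty$ and $r_j\le2^jr$, so
$$
\phi(r)\ge\lim_{j\to\infty}2^{-j}r_j\ge r-C\sum_{j\ge0}2^{-j}(2^jr)^\gamma= r-C_1r^\gamma.
$$
The constants do not depend on $\ell$. By separation, the convex hull of $A_r$ contains $\{\mu\le r-C_1r^\gamma\}$.

Let $x\in\Z^d$ be large, and set $k=4(d+1)$, $s=\mu(x)/k$ and $r=s+2C_1s^\gamma$. By Carath\'eodory's theorem, $x=\sum_{i=0}^da_iw_i$ with $w_i\in A_r$, $a_i\ge0$ and $\sum_ia_i=k$. Let
$$
x':=\sum_i(a_i-\lfloor a_i\rfloor)w_i\in\Z^d,\qquad\sigma:=\sum_i(a_i-\lfloor a_i\rfloor)\le d+1.
$$
By~\eqref{eq:medlower}, $\mu(x')\le\sigma s+Cs^\gamma\le\mu(x)/2$. By at most $k$ applications of~\eqref{eq:subadd}, $\med(x)\le(k-\sigma)s+\med(x')+Cs^\gamma$. Therefore
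$$
\med(x)-\mu(x)\le\med(x')-\mu(x')+C\mu(x)^\gamma.
$$
Iterating until $x'$ lies in a fixed bounded set gives the upper bound.
\end{proof}

Lemma~\ref{lma:conc} and Lemma~\ref{lma:median}, with $\gamma=1/2+\eta$, show that w.o.p.
\begin{equation}\label{eq:lattice}
|\Th(x,y)-\mu(y-x)|\le CM^2(1+|y-x|)^{1/2}\quad\text{for all sites }x,y\in B(0,n^2/2).
\end{equation}

\subsection{Paths that stay in the cone}

Without information on the curvature of $\mu$ we cannot keep a geodesic close to a line. We can, however, keep an almost optimal path on one side of a hyperplane. To do so we cut a geodesic at its lowest point and exchange the two parts, as in the classical cycle lemma for random walks.

\begin{lma}\label{lma:cycle}
Assume that $\mu\not\equiv0$. Let $M^4\le m\le2n$, $\nu\in\R^d$, and $v\in\Z^d$ with $|v|\le m$. W.o.p.\ there is a path $\Gamma$ from $0$ to $v$ with $\Th(\Gamma)\le\mu(v)+CM^2\sqrt m$ that is contained in
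$$
\big\{y:|y|\le Cm,\ \nu\cdot y\ge\min(0,\nu\cdot v)\big\}.
$$
\end{lma}

\begin{proof}
W.o.p., \eqref{eq:lattice} holds and there is a $\Th$-geodesic from $0$ to $v$ with at most $CMm$ edges. Each of its sites $w$ satisfies
$$
\mu(w)\le\mu(v)+CM^2(m+|w|)^{1/2}.
$$
As $\mu$ is a norm and $M^2\le\sqrt m$, this forces $|w|\le Cm$. Hence there is a deterministic $w\in B(0,Cm)$ such that, with probability at least $m^{-d}/C$, all of this occurs and $w$ minimizes $\nu\cdot y$ along the geodesic.

Consider self-avoiding paths with at most $CMm$ edges that lie in $B(0,Cm)\cap\{y:\nu\cdot y\ge\nu\cdot w\}$. Let $\Pc_1$ consist of those from $0$ to $w$, and $\Pc_2$ of those from $w$ to $v$. With probability at least $m^{-d}/C$,
$$
\Th(\Pc_1)+\Th(\Pc_2)\le\mu(v)+CM^2\sqrt m.
$$
This probability is only polynomially small. So, by~\eqref{eq:talagrand}, the sum of the two medians obeys the same bound with a larger $C$.

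The paths of $\Pc_2-w$ lead from $0$ to $v-w$ within $\{\nu\cdot y\ge0\}$. Those of $\Pc_1+v-w$ lead from $v-w$ to $v$ within $\{\nu\cdot y\ge\nu\cdot v\}$. Translation does not change the medians. Apply~\eqref{eq:talagrand} to the translated families and concatenate their optimal paths.
\end{proof}

When $\mu\equiv0$ we use the following instead. It is a localized form of Chayes' result~\cite{Ch} that critical travel times grow more slowly than any power.

\begin{lma}\label{lma:zero}
Assume that $\mu\equiv0$. For $v\in\Z^d$ with $|v|\le n$, w.o.p.\ there is a path from $0$ to $v$ in $B(0,C|v|)$ with at most $CM^d$ edges of non-zero weight.
\end{lma}

\begin{proof}
Call edges of weight zero \emph{open}. Let $\Lambda_r=[-r,r]^d\cap\Z^d$. For an integer $L\ge M$ put $r=L/M$ and $\partial\Lambda_L=\{x\in\Z^d:\|x\|_\infty=L\}$. Cover $\partial\Lambda_L$ by at most $CM^{d-1}$ cubes $w+\Lambda_r$ with $w\in\partial\Lambda_L$. Let $\varphi$ be the sum, over these $w$, of the probability that an open path in $\Lambda_L$ joins $\Lambda_r$ to $w+\Lambda_r$.

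We claim that $\varphi\ge1$. Follow an infinite open self-avoiding path from $0$ until it meets $\partial\Lambda_L$, in a cube $w+\Lambda_r$ say, then until it meets $w+\partial\Lambda_L$, and so on. The BK inequality~\cite{BK} bounds the probability that such a path exists by $\varphi^j$, for every $j$. The sum $\varphi$ is continuous in the density of open edges, and is at least $1$ at density $1$. So $\varphi<1$ would exclude percolation at some density above $\Pr(\tau_e=0)\ge p_c$, which is impossible.

Fix $w$ whose term in $\varphi$ is at least $M^{1-d}/C$. Let $Z$ be the least number of non-open edges on a path in $\Lambda_L$ from $\Lambda_r$ to $w+\Lambda_r$. Suppose $Z\ge j$. For $i<j$, consider the edge boundary in $\Lambda_L$ of the set reachable from $\Lambda_r$ using at most $i$ non-open edges. These $j$ boundaries are disjoint, and each witnesses the event $\{Z\ge1\}$. By the BK inequality $\Pr(Z\ge j)\le(1-M^{1-d}/C)^j$, so $Z\le M^d$ w.o.p. By symmetry we may take $w_1=L$, and the same holds for $w'=(L,-w_2,\ldots,-w_d)$. Note that $w+w'=2L\ebf_1$. Thus, w.o.p., one can go from $0$ to $2L\ebf_1$ by two paths in $\Lambda_{2L}$ with at most $M^d$ non-open edges each, leaving three gaps of supremum length at most $2L/M$.

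We now prove the lemma for $\|v\|_\infty\le M^j$ by induction on $j$, with constants depending on $j$. For $j=1$ take a shortest path. For the step from $j$ to $j+1$, move in one coordinate at a time. If $|v_i|<2M+2$, move straight. Otherwise use the construction above, in direction $\pm\ebf_i$, with $L=\lfloor|v_i|/2\rfloor$ and at most one further edge. The gaps have supremum length at most $M^j$. They are closed by the induction hypothesis, which holds w.o.p.\ simultaneously for all pairs of sites in $\Lambda_{2L}$ at such a distance. We stop at $j=\lceil1/\eta\rceil$.
\end{proof}

\begin{prop}\label{prop:path}
Let $z\in\Vc$ and $|z|\le n$. W.o.p.\ there is a self-avoiding path $\Gamma$ from $0$ to $z$ in $\Hc\cap B(0,n^3)$ with
$$
\Th(\Gamma)\le\mu(z)+M^{d+2}n^\theta.
$$
\end{prop}

\begin{proof}
Choose $z'\in\Bc\setminus\{0\}$ with $|z-z'|\le b+1$. Let $h=M$ if $\mu\equiv0$, and $h=n^\theta$ otherwise. By~\eqref{eq:dist}, we can join $0$ to $[hu]$, and $[hu+z']$ to $z$, at cost at most $CMh$. It remains to join $[hu]$ to $[hu+z']$ inside $\Bc$ and to erase loops. All paths used below lie in $B(0,Cn)$.

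\emph{The case $\mu\equiv0$.} Each point of the polygonal line through $hu$, $nu$, $nu+z'$ and $hu+z'$ has the form $w+au$ with $w\in\Bc$ and $h\le a\le n$. For fixed $\delta>0$ we can traverse this line in $O(\log n)$ steps, where a step from $w+au$ has length at most $\delta a$. Join the rounded endpoints of each step by Lemma~\ref{lma:zero}. For small $\delta$ these paths lie in $\Bc$, by~\eqref{eq:ball}. Their total cost is $O(M^{d+1}\log n)$.

\emph{The case $\mu\not\equiv0$, $c\ge1$.} Apply Lemma~\ref{lma:cycle} once, with $m=2n$ and $\nu=u$. For $c=1$ the path stays in $\{y\cdot u\ge h-\sqrt d\}\subset\Bc$, and for $c>1$ there is no constraint.

\emph{The case $\mu\not\equiv0$, $c<1$.} For a small constant $\delta>0$ let
$$
m(t):=\begin{cases}\delta(h+t)&\text{if }d=2,\\ \delta\sqrt{h(h+t)}&\text{if }d\ge3.\end{cases}
$$
Put $t_0=0$, $m_i=m(t_i)$ and $t_{i+1}=\min(t_i+m_i,|z'|)$, stopping when $|z'|$ is reached. Let $x_i=hu+t_iz'/|z'|$, and note that $|x_i|\ge x_i\cdot u\ge(h+t_i)/C$. Join $[x_i]$ to $[x_{i+1}]$ by Lemma~\ref{lma:cycle}, with $m=2m_i\in[M^4,2n]$ and a vector $\nu$, chosen below, such that $|\nu|\le2$ and $\nu\cdot z'\ge0$. Every site of this path has the form $x_i+y$ with
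$$
|y|\le Cm_i\quad\text{and}\quad\nu\cdot y\ge-C,
$$
where $C$ does not depend on $\delta$.

If $d\ge3$, take $\nu=\nabla f(x_i)$, so that $\nu\cdot z'\ge f(z')\ge0$. As $f$ is superadditive, $f(x_i)\ge hf(u)$. The inequality $|x+y|\le|x|+(2x\cdot y+|y|^2)/(2|x|)$ gives
$$
f(x_i+y)\ge f(x_i)+\nu\cdot y-\frac{|y|^2}{2|x_i|}\ge hf(u)-C-C\delta^2h>0
$$
for small $\delta$ and large $n$.

If $d=2$, then $\Bc=\{\nu\cdot x\ge0\}\cap\{\nu'\cdot x\ge0\}$ for unit vectors with $\nu\cdot u=\nu'\cdot u=c$ and $\nu+\nu'=2cu$. Label them so that $\nu\cdot x_i\le\nu'\cdot x_i$. Then $\nu\cdot(x_i+y)\ge ch-C$ and $\nu'\cdot(x_i+y)\ge c\,u\cdot x_i-Cm_i$. Both are positive for small $\delta$ and large $n$.

In either case the paths lie in $\Bc$. Their total cost is at most $\mu(z')+CM^2\sum_i\sqrt{m_i}$. Since $m(t)\le2m_i$ on $[t_i,t_i+m_i]$,
$$
\sum_i\sqrt{m_i}\le\sqrt2\int_0^{3n}\frac{dt}{\sqrt{m(t)}}\le
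\begin{cases}Cn^{1/2}&\text{if }d=2,\\ Ch^{-1/4}n^{3/4}=Cn^{3/5}&\text{if }d\ge3.\end{cases}
$$
This completes the proof.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
We may assume that $n$ is large. Choose $\eta$ with $\theta+(d+2)\eta<\alpha$. The upper bound on $T_\Hc(0,z)$ follows from Propositions~\ref{prop:truncate} and~\ref{prop:path}. For the lower bound use~\eqref{eq:lower}. If $\mu\equiv0$, it suffices that $\Th_\Hc(0,z)\ge0$. Otherwise~\eqref{eq:lattice} gives $\Th_\Hc(0,z)\ge\Th(0,z)\ge\mu(z)-CM^2\sqrt n$ w.o.p.

For the statement on medians, choose $\eta$ with $1/2+2\eta<\alpha$. Then combine Lemma~\ref{lma:conc} with~\eqref{eq:lower} and with Proposition~\ref{prop:truncate}, applied to a $\Th_\Hc$-geodesic.
\end{proof}

\section{Convergence with a rate}\label{sec:interior}

We begin with a summation rule. Say that $U\subset\Z^d$ has \emph{growth at most} $g>0$ if $|U\cap B(0,n)|=O(n^g)$, and \emph{growth} $g$ if this number is of exact order $n^g$. For $\eps>0$ and $k\ge1$ compare
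\begin{equation}\label{eq:sum}
\sum_{z\in U}|z|^{\alpha p-d}\,\Fb(\eps|z|^\alpha)^k\qquad\text{and}\qquad I(g,k):=\int_1^\infty t^{\alpha p-d+g-1}\,\Fb(t^\alpha)^k\,dt.
\end{equation}
Group the sites into annuli with geometrically increasing radii. If $U$ has growth at most $g$, we see that the sum is finite whenever the integral is. If $U$ has growth $g$, the converse holds as well. When $p>(d-g)/\alpha$, the integral is finite if and only if $\E[Y_k^{p-(d-g)/\alpha}]<\infty$. Otherwise it is finite under~\eqref{eq:moment}.

Next, suppose that $k$ edge-disjoint self-avoiding paths in $\Hc$, each with $D$ edges, start at $z$. Then, by independence,
\begin{equation}\label{eq:disjoint}
\Pr(X_z>x)\le D^k\,\Fb(x/D)^k.
\end{equation}
For $z\in\Vc^\circ$ this holds with $k=2d$. To see this, follow a long segment from $z$ in direction $u$. Any two adjacent sites $v,v'$ are joined by $2d$ edge-disjoint paths in $B(v,3)$; compare~\cite[Section~2.1]{A11}. For sites on our path this ball lies in $K$. So fewer than $2d$ edges cannot separate $z$ from the far end, and Menger's theorem provides the required paths.

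Write $\pi_z(\eps):=\Pr(|T_\Hc(0,z)-\mu(z)|>\eps|z|^\alpha)$. Under~\eqref{eq:moment}, apply Theorem~\ref{thm:main} with $n=|z|$, $q=\alpha p+1$ and an exponent in $(\theta,\alpha)$. For large $|z|$ we get
\begin{equation}\label{eq:sandwich}
\begin{aligned}
\pi_z(\eps)&\ge\Pr(X_z>2\eps|z|^\alpha)-C|z|^{-q},\\
\pi_z(\eps)&\le\Pr(X_0>\eps|z|^\alpha/3)+\Pr(X_z>\eps|z|^\alpha/3)+C|z|^{-q}.
\end{aligned}
\end{equation}
The error terms are summable against $|z|^{\alpha p-d}$.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:interior}}]
If $\E[Y^p]<\infty$, then $\Fb(x)\le Cx^{-p/(2d)}$, so~\eqref{eq:moment} holds. The series converges by~\eqref{eq:sandwich}, \eqref{eq:disjoint} and~\eqref{eq:sum}, since $\Vc^\circ$ has growth $d$.

For the converse we give an argument that works for any centring. Let $Y$ and $Y'$ be the least and greatest weights at the origin. Let $Z$ be the infimum of $T(\Gamma)$ over paths in $\Hc$ that lead from a neighbour of $0$ to $z$ and avoid $0$. Then $Z$ is independent of $(Y,Y')$, and $Y+Z\le T_\Hc(0,z)\le Y'+Z$. Let $\zeta$ and $A$ be medians of $Z$ and $Y'$. For $x>0$,
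$$
\Pr\big(T_\Hc(0,z)\le\zeta+A\big)\ge\tfrac14,\qquad\Pr\big(T_\Hc(0,z)>\zeta+A+2x\big)\ge\tfrac12\Pr(Y>A+2x).
$$
For any real $t$, one of these two events implies $|T_\Hc(0,z)-t|>x$. Hence $\pi_z(\eps)\ge\frac14\Pr(Y>3\eps|z|^\alpha)$ for large $|z|$, and~\eqref{eq:sum} gives $\E[Y^p]<\infty$.
\end{proof}

\section{Including the boundary}\label{sec:boundary}

The tail of $X_z$ is governed by the smallest cuts around $z$. The next lemma shows that a small cut forces a nearby site of small degree.

\begin{lma}\label{lma:degree}
For all but finitely many $z\in\Vc$ there is $z^*\in\Vc$ with $|z-z^*|\le C$ such that~\eqref{eq:disjoint} holds with $k=\deg z^*$.
\end{lma}

\begin{proof}
For $z\in\Vc^\circ$ take $z^*=z$. Otherwise $c\le1$ and $f(z)\le0$, so $f(z-o)\le2|o|$. The gradient of $f$ has length at least $f(u)>0$, and varies by $O(1/|z|)$ over a ball of fixed radius around $z-o$. So, for any fixed $R$ and large $|z|$, there is $e\in\{\pm\ebf_1,\ldots,\pm\ebf_d\}$ with $e\cdot\nabla f\ge f(u)/(2\sqrt d)$ on $B(z-o,R+1)$. In particular, $y\in\Vc\cap B(z,R)$ implies $y+e\in\Vc$. We take $R$ large.

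Let $s(y)$ be the number of neighbours of $y$ in $\Hc$ in directions orthogonal to $e$. Moving straight in direction $e$, from $z$ and from each of these $s(z)$ neighbours, gives $1+s(z)$ edge-disjoint paths from $z$ with $D$ edges each. Moving from $z$ in direction $-e$, we leave $\Vc$ after a bounded number of steps. Let $z^*$ be the last site before we do. Then $\deg z^*=1+s(z^*)\le1+s(z)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:whole}}]
Restricting the sums to $\Vc^\circ$ shows that each of (i) and (ii) implies $\E[Y^p]<\infty$. We may therefore use~\eqref{eq:sandwich}. Let $Y(z)$ be the least weight of an edge of $\Hc$ at $z$. Since $X_z\ge Y(z)$ and $\Pr(Y(z)>x)=\Fb(x)^{\deg z}$, (i) implies (ii). Conversely, Lemma~\ref{lma:degree} and the bound $\deg z^*\le2d$ give
$$
\pi_z(\eps)\le C\,\Fb\big(\eps|z^*|^\alpha/(4D)\big)^{\deg z^*}+C|z|^{-q}
$$
for large $|z|$. Each site has boundedly many preimages under $z\mapsto z^*$, so (ii) implies (i).

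Let $\alpha p=d$. Then (i) implies~\eqref{eq:as} by the Borel--Cantelli lemma. Now assume~\eqref{eq:as}. Almost surely $Y(z)\le T_\Hc(0,z)\le C|z|^{\max(\alpha,1)}$ for all but finitely many $z$. The variables $Y(z)$ are independent within each parity class. So the second Borel--Cantelli lemma gives $\E[Y^{d/\max(\alpha,1)}]<\infty$, and hence~\eqref{eq:moment}. Theorem~\ref{thm:main} now shows that, almost surely,
$$
T_\Hc(0,z)-\mu(z)-X_0-X_z=o(|z|^\alpha).
$$
Thus $Y(z)\le X_z=o(|z|^\alpha)$, and another use of the second Borel--Cantelli lemma gives (ii).
\end{proof}

The proofs of Theorem~\ref{thm:interior} and of the equivalence of (i) and (ii) are unchanged if $\mu(z)$ is replaced by $\med_\Hc(z)$ and the second part of Theorem~\ref{thm:main} is used. This justifies the claim made after that theorem.

Let $\Vc_k:=\{z\in\Vc:\deg z\le k\}$. The following count is proved in the appendix.

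\begin{lma}\label{lma:count}
Let $c\le1$.
\begin{enumerate}[\quad(a)]
\item The sets $\Vc_\kappa$ and $\Vc_{2d-1}$ have growth $d-1$.
\item If $d=2$ or $c=1$, then $\Vc_{\kappa-1}$ is finite.
\item If $d\ge3$ and $c<1$, then $\Vc_k$ has growth at most $k-1$ for $2\le k<d$, and $\Vc_1$ is finite or has growth $1$.
\end{enumerate}
\end{lma}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:moments}}]
Condition (ii) holds if and only if the sum in~\eqref{eq:sum} with $U=\Vc_k$ is finite for all $k\le2d$ and $\eps>0$. By Lemma~\ref{lma:count}, the sums for $k=2d$, $\kappa$ and $1$ are finite exactly under the stated moment conditions. These conditions also cover $\kappa<k<2d$.

It remains to check that they imply $I(k-1,k)<\infty$ when $c<1$ and $2\le k<d$. Put $s=\alpha p$, so that the integrand is $t^{s-d+k-2}\Fb(t^\alpha)^k$. If $s\le1$, it is at most $t^{-2}$. If $1<s<d+1$, Markov's inequality for $Y_d$ gives $\Fb(t^\alpha)\le Ct^{-(s-1)/d}$, and the integrand is at most
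$$
Ct^{-1-(d-k)(d+1-s)/d}.
$$
If $s\ge d+1$ and there are infinitely many leaves, then $\Fb(t^\alpha)\le Ct^{-(s-d+1)}$, and the integrand is at most $Ct^{-2-(k-1)(s-d)}$.
\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{cor:shape}}]
Take $p=d/\alpha$ in Theorems~\ref{thm:whole} and~\ref{thm:moments}. The conditions not listed in the corollary are redundant. Indeed, $\E[Y_k^r]<\infty$ implies $\E[Y_{jk}^{jr}]<\infty$ for integers $j\ge1$, by Markov's inequality, as in the appendix of~\cite{A11}.
\end{proof}

\begin{remark}
The conclusion of Theorem~\ref{thm:moments} can fail at $\alpha p=d+1$. Take $d\ge3$, $u=\ebf_1$, $c=1/\sqrt2$ and $\sqrt2\,b\in\Z$. There are finitely many leaves, and the sites $o+j(\ebf_1+\ebf_2)$ have degree $2$ for large $j$. So (ii) requires $I(1,2)<\infty$. If $\Fb(x)=x^{-1/\alpha}(\log x)^{-1/2}$ for large $x$, this integral diverges, although $I(d,2d)$ and $I(d-1,d)$ are finite.
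\end{remark}

\section{Sharpness of the tail estimates}\label{sec:tails}

\begin{proof}[{\bf Proof of Corollary~\ref{cor:tail}}]
Let $D>4d(2R+1)^d$, where $R=R(2d)$ is given by Lemma~\ref{lma:bypass}. A set $S$ of at most $2d$ edges meets all paths in the definition of $X_z$ if and only if it separates $z$ from infinity. Indeed, if one of these paths avoids $S$, it contains a free site $v$. Lemma~\ref{lma:bypass} then joins consecutive free sites of an infinite self-avoiding path from $v$ without using $S$. The other implication is clear. In particular $N(z)$ is bounded.

Write $\lambda=\lambda(z)$ and fix $\eps\in(0,1)$. If $X_z>x$, the set $S$ of edges within $D$ steps of $z$ that have weight above $\eps x/D$ meets all these paths. Either $|S|>\lambda$, or $S$ is a smallest separating set. In the latter case each $e\in S$ is the only edge of $S$ on one of the paths, so $\tau_e>(1-\eps)x$. Together with inclusion--exclusion, this gives
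$$
N(z)\Fb(x)^\lambda-C\Fb(x)^{\lambda+1}\le\Pr(X_z>x)\le N(z)\Fb((1-\eps)x)^\lambda+C\Fb(\eps x/D)^{\lambda+1}.
$$
By regular variation, $\Pr(X_z>x)\sim N(z)\Fb(x)^{\lambda(z)}$, uniformly in $z$.

For large $|z|$ the variables $X_0$ and $X_z$ are independent. Their sum exceeds $x$ if one of them does, and only if one exceeds $(1-\eps)x$ or both exceed $\eps x$. Hence $\Pr(X_0+X_z>x)\sim\Pr(X_0>x)+\Pr(X_z>x)$. Finally, apply Theorem~\ref{thm:main} with $n=x^{1/\alpha}$, an exponent in $(\theta,\alpha)$, and $q$ so large that $n^{-q}=o(\Fb(x)^{2d})$.
\end{proof}

\begin{proof}[{\bf Proof of Proposition~\ref{prop:counter}}]
Let $a_1=2$ and $a_{j+1}=2^{2^{a_j}}$. Let $\Pr(\tau_e=a_j)$ be proportional to $w_j$, where $w_j=a_j^{-r-1}$ for the first claim and $w_j=1/\log a_j$ for the second. In both cases $\Fb(a_j)\le C2^{-a_j}$.

We may take $A$ to be an integer. Let $x=Aa_j$ and $z=x\ebf_1$, so that $\Pr(Y>x/A)$ is exponentially small in $x$. Fix an integer $R>(\mu(\ebf_1)+1)A$. If $j$ is large and all edges within $R$ steps of the origin have weight $a_j$, then $T(0,z)\ge Ra_j>\mu(z)+x$. This has probability at least $(w_j/C)^C$, with $C$ independent of $j$. That is of the order of a power of $1/x$ in the first case, and of a power of $1/\log x$ in the second.
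\end{proof}

\appendix

\section{Counting sites of low degree}

\begin{proof}[{\bf Proof of Lemma~\ref{lma:count}}]
\emph{Parts (a) and (b).} Since $K$ is convex, each lattice line parallel to an axis meets $\Vc$ in an interval. Every site of $\Vc_{2d-1}$ is an endpoint of such an interval, so $\Vc_{2d-1}$ has growth at most $d-1$.

Consider an open or closed half-space whose normal $\nu$ has $s$ non-zero coordinates. All its sites have degree at least $2d-s$. Choose $j$ so that $|\nu_j|$ is the smallest non-zero value. The last site on each lattice line parallel to $\ebf_j$ then has degree exactly $2d-s$. This proves (a) and (b) for $c=1$. It also proves them for $d=2$, where far from the origin $K$ agrees locally with one of two half-planes.

Let $d\ge3$ and $c<1$. On $\partial\Bc\setminus\{0\}$ the gradient of $f$ takes the values $c^2u-c\sqrt{1-c^2}\,\omega$, where $\omega$ ranges over unit vectors orthogonal to $u$. This sphere meets each linear hyperplane in a null set. So on some open conical part of $\partial\Bc$ the numbers $|\partial_if|$ are bounded away from zero and from each other, and $|\partial_jf|$, say, is the smallest. Of order $n^{d-1}$ lattice lines parallel to $\ebf_j$ leave $K$ through the corresponding part of $\partial K$ at distance between $n/4$ and $n/2$ from the origin. The second derivatives of $f$ are $O(1/n)$ there. As for a half-space, the last site on each such line therefore misses a neighbour along every axis. This proves (a).

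\emph{Part (c).} The quadratic form $Q(x)=(x\cdot u)^2-(1-c^2)|x|^2$ has signature $(1,d-1)$. Let $\langle\cdot,\cdot\rangle$ be its bilinear form. Let $z\in\Vc_k$ be far from the origin, with $|z|\le n$ and $k<d$, and put $x=z-o$. There is a set $J$ of $d-k$ indices $i$ such that neither $z+\ebf_i$ nor $z-\ebf_i$ is in $\Vc$. So $Q(x)\ge0$ and $Q(x\pm\ebf_i)<0$ for $i\in J$. As $Q(\ebf_i)\ge-1$, we obtain
$$
0\le Q(x)\le1\quad\text{and}\quad|\langle x,\ebf_i\rangle|\le1\quad\text{for }i\in J.
$$
Fix $J$. Let $E$ be the span of $\{\ebf_i:i\in J\}$, and $E'$ its $Q$-orthogonal complement, which has dimension $k$. Then $x$ is within bounded distance of $E'$.

Suppose first that $E\cap E'=\{0\}$, so that $Q$ is non-degenerate on $E'$. Write $x=v+w$ with $v\in E'$ and $w\in E$. Then $w$ is bounded, and hence so is $Q(v)$. Diagonalizing $Q$ shows that $v$ is within bounded distance of $E'\cap\{Q=0\}$, a quadratic cone of dimension at most $k-1$. This leaves $O(n^{k-1})$ sites, and finitely many if $k=1$.

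Suppose next that $E\cap E'$ contains a vector $g\ne0$. Then $Q(g)=0$. By the signature of $Q$,
\begin{equation}\label{eq:lorentz}
Q(y)<0\quad\text{whenever }\langle y,g\rangle=0\text{ and }y\notin\R g.
\end{equation}
Write $E'=\R g\oplus E''$, so that $Q$ is negative definite on $E''$. The $Q$-orthogonal complement of $E''$ contains $E$; write it as $\R g\oplus W$. Decompose $x=tg+y+w$ with $y\in E''$ and $w\in W$. Then $t=O(n)$, while $w$ and $h:=\langle g,x\rangle=\langle g,w\rangle$ are bounded. Since $Q(x)=Q(y)+2th+Q(w)$,
\begin{equation}\label{eq:parabola}
2th=|Q(y)|+O(1).
\end{equation}
In particular $|y|\le C\sqrt n$.

Both $y$ and $h$ depend only on the coset $x+E$, that is, on the coordinates of $z$ outside $J$. As $y$ ranges over a unit cube of $E''$, boundedly many cosets occur. Fix one. If $|y|$ exceeds a large constant, then~\eqref{eq:parabola} gives $|h|\ge|y|^2/(Cn)$, and so confines $t$ to an interval of length $O(n/|y|^2)$. Each coset thus contributes $O(n/(1+|y|^2))$ sites. The total is at most
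$$
\sum_{y\in\Z^{k-1}:\,|y|\le C\sqrt n}\frac{Cn}{1+|y|^2}.
$$
This is $O(n)$ for $k\le2$, and $O(n^{(k+1)/2})$, hence $O(n^{k-1})$, for $k\ge3$.

Finally let $k=1$, still in the second case, and let $j$ be the index outside $J$. Now $y=0$ and $th=O(1)$. Moreover $h=\langle g,\ebf_j\rangle x_j$ with $\langle g,\ebf_j\rangle\ne0$, so $h$ lies in a fixed arithmetic progression. Hence $h=0$ for large $|z|$, and then $x\in\R g$ by~\eqref{eq:lorentz}. For $x=tg$ we have $Q(x\pm\ebf_i)=Q(\ebf_i)$ for $i\in J$, and exactly one of $Q(x\pm\ebf_j)$ is negative when $|t|$ is large. So all distant sites of $\Vc$ on the line $o+\R g$ have the same degree. If there are infinitely many of them, they form an arithmetic progression along a half-line. Thus $\Vc_1$ is finite or has growth $1$.
\end{proof}

\end{document}
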